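\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\EL}{\mathcal{EL}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\pa}{\partial}
\newcommand{\symp}{\mathrm{symp}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Map}{Map}

\begin{document}

\title[The reduction theorem for BV-BFV theories]{A direct proof of the reduction theorem for classical BV-BFV theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cattaneo, Mnev and Reshetikhin proved that in a regular BV-BFV theory the boundary values of solutions form a Lagrangian submanifold, both before and after reduction, and that the moduli spaces of vacua are odd symplectic. We derive these results directly from Green's formula, with no exact sequences, no duality in cohomology and no lifting of Lagrangians through a reduction. Each of the two conclusions turns out to need only one of the three regularity conditions. The remaining condition, imposed on the boundary, follows from these two along the Lagrangian when the moduli spaces of vacua are finite dimensional.
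\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A classical field theory on a manifold with boundary singles out those boundary fields which extend to solutions in the bulk. They form the evolution relation of the theory. In mechanics this relation is the graph of a Hamiltonian flow, and so it is Lagrangian. In general it is isotropic for formal reasons, but the Lagrangian property needs a hypothesis: it fails for the wave equation on the Misner space \cite{CM}.

For gauge theories this question was treated by Cattaneo, Mnev and Reshetikhin \cite{CMR}. They coupled the Batalin-Vilkovisky (BV) formalism in the bulk to the Batalin-Fradkin-Vilkovisky (BFV) formalism on the boundary, and introduced the class of \emph{regular} BV-BFV theories. In a regular theory the evolution relation is Lagrangian, and the bulk moduli space fibers over a Lagrangian submanifold of the boundary moduli space, with odd symplectic fibers.

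This is the main general result of \cite{CMR}, and we call it the reduction theorem. In that paper it is spread over Propositions 3.17, 3.19, 3.20, 3.25 and Corollary 3.21 (we use the numbering of the arXiv version). Theorem \ref{main} below contains all five statements, together with the Lefschetz duality of \cite[Section 3.4.3]{CMR}.

The proof in \cite{CMR} takes place in cohomology. It constructs a long exact sequence of tangent spaces to moduli spaces, equips it with a Lefschetz pairing, and identifies the adjoints of its arrows. Exactness and duality give the reduced Lagrangian and the symplectic form on the fibers. The non-reduced Lagrangian is then recovered from a proposition on presymplectic reduction and a regularity condition on the boundary. Two further lemmas identify the fibers with symplectic reductions.

Here the order is reversed. The non-reduced statement comes first, and its proof is the single chain of equivalences (\ref{chain}). The reduced statement follows by taking a quotient. The tangent space to a fiber is written directly as a subspace modulo the kernel of the restricted symplectic form, so its nondegeneracy needs no separate argument. From \cite{CMR} we take only the definitions.

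The step on which (\ref{chain}) rests is to extend a boundary value arbitrarily and then correct the extension by a field which vanishes on the boundary. This idea is classical. It is the way in which the Cauchy data of a symmetric operator with a self-adjoint Fredholm extension are seen to be Lagrangian, see Booss-Bavnbek and Furutani \cite{BF} and \cite[Section 5]{Fu}. Our observation is that the first regularity condition of \cite{CMR} is just the solvability statement which this step requires, so that the homological argument can be dropped.

Several later works return to the Lagrangian property. For free theories Cattaneo and Mnev \cite{CM} interpret it in terms of Lefschetz duality. Calaque \cite{Ca} proves a counterpart for derived mapping stacks, which correspond to AKSZ theories. Cattaneo and Contreras \cite{CC} give a proof for the Poisson sigma model by means of isotropic complements. For general regular theories the only earlier proof known to us is the one in \cite{CMR}.

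Throughout, spacetime manifolds are compact and oriented, graded means $\mathbb{Z}$-graded, and symplectic forms are weakly nondegenerate. A subspace is Lagrangian if it equals its symplectic orthogonal.

Section \ref{setup} recalls the definitions and derives Green's formula. Section \ref{reduction} states and proves the theorem. The rest of the paper is not needed for the proof. Section \ref{hyp} examines the hypotheses, and section \ref{example} illustrates the argument in abelian Chern-Simons theory. Appendix \ref{app} records short derivations of two identities of \cite{CMR} for the action.

\section{BV-BFV theories}\label{setup}

\subsection{Non-reduced theory}

A BV-BFV theory on an $n$-dimensional spacetime $N$ consists of the following data:
\begin{itemize}
\item a graded manifold $\F$ with a symplectic form $\omega$ of degree $-1$, a vector field $Q$ of degree $1$ and a function $S$ of degree $0$;
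\item a graded manifold $\F_\pa$ with a symplectic form $\omega_\pa=(-1)^{n-1}\delta\alpha_\pa$ of degree $0$ and a vector field $Q_\pa$ of degree $1$;
\item a surjective submersion $\pi:\F\to\F_\pa$.
\end{itemize}
The axioms are $Q^2=0$, $\delta\pi(Q)=Q_\pa$, $L_{Q_\pa}\omega_\pa=0$ and
\begin{equation}\label{cme}
\iota_Q\omega=(-1)^n\delta S+\pi^*\alpha_\pa .
\end{equation}
Here $\delta$ is the de Rham differential and $L_Q=\iota_Q\delta-\delta\iota_Q$. Applying $\delta$ to (\ref{cme}) gives
\begin{equation}\label{lo}
L_Q\omega=(-1)^n\pi^*\omega_\pa .
\end{equation}

Let $\EL$ and $\EL_\pa$ be the zero loci of $Q$ and $Q_\pa$. The \emph{evolution relation} is $\cL=\pi(\EL)$.

\subsection{Moduli spaces and their tangent spaces}

The vector fields $[Q,v]$ span a distribution on $\EL$, whose leaf space is the \emph{moduli space} $\M$. The boundary moduli space $\M_\pa$ is defined in the same way from $Q_\pa$. Allowing only those $v$ which are tangent to the fibers of $\pi$, one obtains another leaf space $\M^\symp$. The fibers of the induced map $\pi_*:\M\to\M_\pa$ are the \emph{moduli spaces of vacua}.

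Fix $X\in\EL$ and put $l=\pi(X)$, $V=T_X\F$ and $W=T_l\F_\pa$. Let $p:V\to W$ be the differential of $\pi$, and let $q:V\to V$ and $q_\pa:W\to W$ be the linearizations of $Q$ and $Q_\pa$. By the axioms,
\[
q^2=0,\qquad pq=q_\pa p,\qquad pV=W .
\]
We write
\[
Z=\ker q,\qquad K=\ker p,\qquad Z_0=Z\cap K,\qquad Z_\pa=\ker q_\pa .
\]

As in \cite{CMR}, geometric statements refer to tangent spaces at smooth points. These tangent spaces are
\[
\begin{array}{c|c|c|c|c}
\EL & \cL & \M & \M_\pa & \M^\symp\\ \hline
Z & pZ & Z/qV & Z_\pa/q_\pa W & Z/qK
\end{array}
\]
The tangent spaces to the image and to the fiber of $\pi_*$ are the image and the kernel of the map
\[
\psi: Z/qV\to Z_\pa/q_\pa W
\]
induced by $p$. Smoothness serves only to give these linear spaces their geometric meaning. The linear algebra of section \ref{reduction} uses neither dimensions nor complements, so it is valid at every $X\in\EL$, including points in the sense of the functor of points.

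\begin{definition}[{\cite[Definition 3.18]{CMR}}]
A BV-BFV theory is \emph{regular} if
\begin{align}
Z^\perp&=qK, \tag{R1}\label{R1}\\
Z_0^\perp&=qV \tag{R2}\label{R2}
\end{align}
at every point of $\EL$, and
\begin{equation}
Z_\pa^\perp=q_\pa W \tag{R3}\label{R3}
\end{equation}
at every point of $\EL_\pa$.
\end{definition}

\subsection{Green's formula}

All our subspaces are graded, so it is enough to consider homogeneous vectors. The symbol $\pm$ denotes a sign which depends only on $n$ and on degrees. Its value never matters.

\begin{lemma}\label{green-lemma}
For $\xi\in V$ and $\eta\in Z$,
\begin{equation}\label{green}
\omega_\pa(p\xi,p\eta)=\pm\,\omega(q\xi,\eta).
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma$ be a homogeneous $2$-form on $\F$, and extend two vectors $\xi,\eta\in V$ to constant vector fields in a chart. By the Leibniz rule,
\[
(L_Q\sigma)(\xi,\eta)=\pm\, Q(\sigma(\xi,\eta))\pm\sigma([Q,\xi],\eta)\pm\sigma(\xi,[Q,\eta]).
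\]
At $X$ the field $Q$ vanishes and $[Q,\xi]=\pm q\xi$. Hence, at $X$,
\begin{equation}\label{lin}
(L_Q\sigma)(\xi,\eta)=\pm\,\sigma(q\xi,\eta)\pm\sigma(\xi,q\eta).
\end{equation}
Now take $\sigma=\omega$ and $\eta\in Z$, and use (\ref{lo}).
\end{proof}

On the boundary, (\ref{lin}) and $L_{Q_\pa}\omega_\pa=0$ give $q_\pa W\subset Z_\pa^\perp$. Thus $\omega_\pa$ always descends to $Z_\pa/q_\pa W$, and (\ref{R3}) makes the descended form nondegenerate.

\section{The reduction theorem}\label{reduction}

\subsection{The statement}

\begin{theorem}\label{main}
In a regular BV-BFV theory the following holds at smooth points.
\begin{enumerate}[\rm (a)]
\item The evolution relation $\cL$ is Lagrangian in $\F_\pa$.
\item The image of $\pi_*:\M\to\M_\pa$ is Lagrangian in $\M_\pa$.
\item The form $\omega$ induces a symplectic form of degree $-1$ on the fibers of $\pi_*$.
\item Let $\Lambda\subset\F_\pa$ be a Lagrangian submanifold which meets $\cL$ at $l$ transversally, so that $T_l\Lambda\cap T_l\cL=0$, and for which $\pi^{-1}(\Lambda)$ is symplectic. Then, at points over $l$, the space $\pi^{-1}(\Lambda)\cap\EL$ is coisotropic in $\pi^{-1}(\Lambda)$, and its symplectic reduction is locally the fiber of $\pi_*$ over $[l]$.
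\item The space $\EL$ is coisotropic in $\F$, and its symplectic reduction is $\M^\symp$. Moreover, $\omega$ induces a nondegenerate pairing between $Z_0/qK$ and $Z/qV$ (Lefschetz duality).
\end{enumerate}
The proofs of {\rm(a)} and {\rm(b)} use only {\rm(\ref{R1})}, those of {\rm(c)} and {\rm(d)} use only {\rm(\ref{R2})}, and that of {\rm(e)} uses both.
\end{theorem}

\subsection{The evolution relation and its reduction}

\begin{proof}[Proof of (a)]
For $\xi\in V$,
\begin{equation}\label{chain}
p\xi\in(pZ)^\perp
\;\Leftrightarrow\; q\xi\in Z^\perp
\;\Leftrightarrow\; q\xi\in qK
\;\Leftrightarrow\; \xi\in K+Z
\;\Leftrightarrow\; p\xi\in pZ .
\end{equation}
The first equivalence is (\ref{green}), the second is (\ref{R1}), and the last two hold because $Z=\ker q$ and $K=\ker p$. Since $p$ is onto, $(pZ)^\perp=pZ$.
\end{proof}

\begin{proof}[Proof of (b)]
We have $q_\pa W=p(qV)\subset pZ\subset Z_\pa$. Therefore $\im\psi=pZ/q_\pa W$, and its orthogonal in $Z_\pa/q_\pa W$ is $((pZ)^\perp\cap Z_\pa)/q_\pa W$. By (a) this equals $\im\psi$.
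\end{proof}

\subsection{The moduli spaces of vacua}

\begin{proof}[Proof of (c)]
The class of $\xi\in Z$ lies in $\ker\psi$ if and only if $p\xi\in p(qV)$, that is, $\xi\in K+qV$. Since $qV\subset Z$, this means $\xi\in Z_0+qV$. By (\ref{R2}),
\begin{equation}\label{fiber}
\ker\psi=\frac{Z_0+qV}{qV}\cong\frac{Z_0}{Z_0\cap qV}=\frac{Z_0}{Z_0\cap Z_0^\perp}.
\end{equation}
The last space is the quotient of $Z_0$ by the kernel of $\omega|_{Z_0}$, so $\omega$ induces on it a nondegenerate form of degree $-1$.

This form is closed. Indeed, $\EL\cap\pi^{-1}(l)$ has tangent space $Z_0$, so it maps submersively to the fiber, and the pullback of the form is the restriction of $\omega$.
\end{proof}

\begin{proof}[Proof of (d)]
Let $U=p^{-1}(T_l\Lambda)$ be the tangent space to $\pi^{-1}(\Lambda)$. By transversality, the tangent space $U\cap Z$ to $\pi^{-1}(\Lambda)\cap\EL$ equals $Z_0$. By (\ref{R2}) its orthogonal in $U$ is
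\[
U\cap Z_0^\perp=U\cap qV\subset U\cap Z=Z_0 .
\]
So $Z_0$ is coisotropic in $U$, its orthogonal there is $Z_0\cap Z_0^\perp$, and its reduction is (\ref{fiber}).
\end{proof}

\subsection{The symplectic moduli space, Lefschetz duality}

\begin{proof}[Proof of (e)]
As in \cite{CMR}, this is read off from the hypotheses. We have $Z^\perp=qK\subset Z_0\subset Z$, so $Z$ is coisotropic with reduction $Z/qK$. The pairing of $Z_0$ with $Z$ given by $\omega$ has left kernel $Z_0\cap Z^\perp=qK$ and right kernel $Z\cap Z_0^\perp=qV$.
\end{proof}

This proves Theorem \ref{main}.

\begin{remark}
The form in (c) is the one constructed in \cite{CMR}, since both are obtained by evaluating $\omega$ on representatives in $Z_0$. The adjointness relations of \cite{CMR} were not needed, but they are also immediate. The map $Z_0/qK\to Z/qV$ is self-adjoint up to sign by the graded symmetry of $\omega$. The connecting map $[p\xi]\mapsto[q\xi]$ is adjoint to $\psi$ up to sign by (\ref{green}).
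\end{remark}

\begin{remark}
The form in (c) does not depend on the choice of $X$ in its leaf. This point is implicit in \cite{CMR}, and can be checked as follows. Since $\pi$ is a submersion, the leaves are spanned locally by the fields $u=[Q,v]$ with $v$ projectable to a field $v_\pa$ on $\F_\pa$. Such a field $u$ is projectable and commutes with $Q$, so it preserves the spaces $Z_0$ along $\EL$. By (\ref{lo}),
\[
L_u\omega=L_Q(L_v\omega)\pm\pi^*(L_{v_\pa}\omega_\pa).
\]
On $Z_0$ the first term vanishes by (\ref{lin}), and the second because $pZ_0=0$.
\end{remark}

\section{Digression: the regularity conditions}\label{hyp}

\subsection{Theories which are not regular}

Only the second equivalence in (\ref{chain}) uses regularity. Omitting it gives the exact obstruction to the Lagrangian property; compare the discussion of free theories in \cite{CM}.

\begin{Proposition}
In any BV-BFV theory, $p\xi\mapsto q\xi$ induces an isomorphism
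\[
(pZ)^\perp/pZ\;\cong\;(qV\cap Z^\perp)/qK
\]
of degree $1$. In particular, $pZ$ is Lagrangian if and only if $qV\cap Z^\perp=qK$.
\end{Proposition}

\begin{proof}
Formula (\ref{green}) gives $pZ\subset(pZ)^\perp$ and $qK\subset Z^\perp$. The maps $p$ and $q$ identify $V/(K+Z)$ with $W/pZ$ and with $qV/qK$ respectively. By the first equivalence in (\ref{chain}), the two quotients in the statement correspond to the same subspace of $V/(K+Z)$.
\end{proof}

\subsection{The condition on the boundary}

The only role of (\ref{R3}) in Theorem \ref{main} is to make $\M_\pa$ symplectic. At points of $\cL$ it is often automatic.

\begin{Proposition}
Let $X\in\EL$ be an ordinary point, so that $V$ and $W$ are real vector spaces. Suppose that {\rm(\ref{R1})} and {\rm(\ref{R2})} hold at $X$ and that $\ker\psi$ is finite dimensional. Then {\rm(\ref{R3})} holds at $l=\pi(X)$.
\end{Proposition}

\begin{proof}
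We already know that $q_\pa W\subset Z_\pa^\perp$. Conversely, let $w\in Z_\pa^\perp$. Then $w\in(pZ)^\perp=pZ$, so $w=p\eta$ with $\eta\in Z$. If $q\xi\in Z_0$, then $p\xi\in Z_\pa$, and (\ref{green}) gives $\omega(q\xi,\eta)=0$. Hence $\omega(\,\cdot\,,\eta)$ defines a linear functional on $Z_0/(Z_0\cap qV)$.

By (\ref{fiber}) this space is finite dimensional and symplectic, so the functional equals $\omega(\,\cdot\,,\zeta)$ for some $\zeta\in Z_0$. Then $\eta-\zeta\in Z_0^\perp=qV$, and $w=p(\eta-\zeta)\in q_\pa W$.
\end{proof}

\section{Example: abelian Chern-Simons theory}\label{example}

Here $n=3$, $V=\Omega^\bullet(N)[1]$, $q=d$, and $p$ is the pullback to $\pa N$. Both symplectic forms are integrals of wedge products, and (\ref{green}) is the Stokes formula. Condition (\ref{R1}) says that the forms orthogonal to all closed forms are those which have a primitive with zero pullback to $\pa N$. This is a standard consequence of the Hodge-Morrey decomposition.

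The chain (\ref{chain}) now reads as follows. Let $a$ be a form on $\pa N$ which is orthogonal to the pullbacks of all closed forms on $N$, and let $\xi$ be any extension of $a$ to $N$. By the Stokes formula $d\xi$ is orthogonal to all closed forms. Hence $d\xi=d\kappa$ with $\kappa|_{\pa N}=0$, and $\xi-\kappa$ is a closed extension of $a$.

\appendix

\section{Two identities for the action}\label{app}

Propositions 3.1 and 6.3 of \cite{CMR} are identities of Cartan calculus, independent of regularity. We include short derivations for completeness and claim no novelty for them. The manipulation in the first appears in \cite[Lemma 1.3]{CM2}. The second works with densities before integrating, as in \cite{MSW}.

\subsection{The variation of the action along $Q$}

Let $S_\pa$ be the boundary action, that is, the function of degree $1$ with $\delta S_\pa=\iota_{Q_\pa}\delta\alpha_\pa$. From $[Q,Q]=0$, $\delta\omega=0$ and (\ref{cme}) we get
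\[
0=[L_Q,\iota_Q]\,\omega=2\iota_Q\delta\iota_Q\omega-\delta\iota_Q\iota_Q\omega
=\delta\,(2\pi^*S_\pa-\iota_Q\iota_Q\omega).
\]
A closed function of degree $1$ vanishes, so $\iota_Q\iota_Q\omega=2\pi^*S_\pa$. Contracting (\ref{cme}) with $Q$ now gives
\[
L_QS=(-1)^n\pi^*(2S_\pa-\iota_{Q_\pa}\alpha_\pa).
\]

\subsection{The master equation for AKSZ theories}

Let $\Y$ be a graded manifold with a symplectic form $\omega_\Y=d\alpha_\Y$ of degree $n-1$ and a cohomological vector field $Q_\Y$ such that $\iota_{Q_\Y}\omega_\Y=d\Theta$. Let $\F=\Map(T[1]N,\Y)$. For a form $\chi$ on $\Y$, denote by $\underline\chi$ the $\Omega^\bullet(N)$-valued form on $\F$ obtained by substituting the superfields $X^a$ and $\delta X^a$ for $x^a$ and $dx^a$. Our conventions are $d\delta=-\delta d$ and $\int_N\delta=(-1)^n\delta\int_N$.

The AKSZ vector field is $Q=D+\hat Q_\Y$, where $DX^a=dX^a$ and $\hat Q_\Y$ is the lift of $Q_\Y$. The remaining data are
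\[
\omega=\int_N\underline{\omega_\Y},\qquad
S=\int_N(\iota_D\underline{\alpha_\Y}+\underline\Theta),\qquad
\alpha_\pa=\int_{\pa N}\underline{\alpha_\Y}.
\]
The odd derivations $L_D$ and $d$ anticommute with $\delta$ and agree on $X^a$, so they agree on every $\underline\chi$. Cartan's formula $\iota_D\delta=L_D+\delta\iota_D$ therefore gives
\[
\iota_Q\underline{\omega_\Y}=\iota_D\delta\underline{\alpha_\Y}+\delta\underline\Theta
=\delta(\iota_D\underline{\alpha_\Y}+\underline\Theta)+d\underline{\alpha_\Y}.
\]
Integrating over $N$ and using the Stokes formula, we obtain (\ref{cme}).

\end{document}
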